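\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=2cm,vmargin=2cm]{geometry}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\p}{\partial}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\od}{\mathrm{od}}
\DeclareMathOperator*{\res}{res}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[B type Dubrovin--Frobenius manifolds in all genera]{B type Dubrovin--Frobenius manifolds in all genera and the 2--component BKP hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
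M.~Bertola and D.~Zuo found a family $B_{k,l}$ of Dubrovin--Frobenius structures for the Coxeter group $B_l$. We prove that for all $k<l$ the total descendant potential of $B_{k,l}$ gives a tau--function of the 2--component BKP hierarchy, and that the Dubrovin--Zhang hierarchy of $B_{k,l}$ is its $(2k,2l-2k)$--reduction. We deduce that the stabilization found by A.~Basalaev in genus zero holds in every genus, and that the stable system of PDEs is equivalent to the full dispersive 2--component BKP hierarchy. In contrast to KP, this system cannot be obtained from its dispersionless limit by deforming the derivatives.
\end{abstract}
\maketitle

\section{Introduction}

A semisimple Dubrovin--Frobenius manifold \cite{D} has potentials of all genera \cite{G01,Te}, and these solve its Dubrovin--Zhang hierarchy \cite{DZ,BPS}. Recognizing this hierarchy as a classical one is a separate problem. For simple singularities it was solved in \cite{G03,GM,FGM}, and type $D$ leads to a reduction of the 2--component BKP hierarchy \cite{LWZ,CM}. Recently G.~Carlet, J.~van de Leur and S.~Shadrin \cite{CLS} related the total descendant potentials of genus zero Hurwitz spaces to reductions of multi--component KP.

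Another way to integrable systems, proposed in \cite{BDbN}, starts from an infinite series of genus zero potentials whose second derivatives stabilize. A.~Basalaev \cite{B24} applied it to the family $B_{k,l}$ of Bertola and Zuo \cite{Z07}. He proved stabilization and identified two subsystems of the resulting PDEs with dispersionless BKP. He conjectured that the whole system is the dispersionless 2--component BKP hierarchy. He also conjectured that an $\hbar$--deformation gives the full hierarchy, and named the higher genera of $B_{k,l}$ as the obstacle.

The genus zero theory is by now well developed. C.-Z.~Wu and D.~Xu \cite{WX} had identified the principal hierarchy of $B_{k,l}$ with a reduction of dispersionless 2--component BKP. Stabilization was extended to Hurwitz spaces in \cite{B25,Ma}, and \cite{Ma} also treats even reductions. In higher genus, to our knowledge, only the case $l=k+1$ has been settled, where $B_{k,l}$ is the manifold of type $D_l$.

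In this paper we treat all genera for all $k<l$.

\subsection{$B_{k,l}$ Dubrovin--Frobenius manifold}
Throughout, $1\le k<l$ and $d:=l-k$. The manifold $B_{k,l}$ has flat coordinates $v^{1-d},\dots,v^k$ and unit $\mathbf 1=\p/\p v^1$. The nonzero components of its metric are
\begin{equation}\label{eq: eta}
\eta_{\alpha,k+1-\alpha}=\frac1{4k}\quad(1\le\alpha\le k),\qquad
\eta_{1-\beta,\beta-d}=\frac1{4d}\quad(1\le\beta\le d).
\end{equation}
These are the coordinates of \cite{B24}, except that our $v^{1-d}$ is $2d$ times the one used there. We write $\F_{k,l}$ for the potential and put $v_\alpha=\eta_{\alpha\beta}v^\beta$.

Fix a generic point $o$. Givental's formula, recalled in Section~\ref{section: Givental}, defines the total descendant potential $F_{k,l}=\sum_g\hbar^{2g}F_{k,l}^{[g]}$. It is a formal series in variables $v^{\alpha,m}$, $m\ge0$, where $v^{\alpha,0}$ is the displacement from $o$. We relabel these variables as $t_\gamma$, $\gamma\in\ZZ$, by
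\begin{equation}\label{eq: times}
v^{\alpha,m}=\Big(\frac{2\alpha-1}{2k}\Big)_m t_{\alpha+km},\qquad
v^{1-\beta,m}=\Big(\frac{2\beta-1}{2d}\Big)_m t_{1-\beta-dm},
\end{equation}
where $1\le\alpha\le k$, $1\le\beta\le d$ and $(x)_m=x(x+1)\cdots(x+m-1)$.

\subsection{2--component BKP hierarchy}
Put $\p_\alpha=\p/\p t_\alpha$ and
\[
\xi_+(t,z)=\sum_{\alpha\ge1}\frac{z^{2\alpha-1}}{2\alpha-1}\,t_\alpha,\qquad
D_+(z)=2\sum_{\alpha\ge1}z^{1-2\alpha}\p_\alpha .
\]
Let $\xi_-$ and $D_-$ be their images under the \emph{reflection} $t_\alpha\leftrightarrow t_{1-\alpha}$, and let $\Gamma_\pm(z)=e^{\xi_\pm(t,z)}e^{-D_\pm(z)}$. For $j\ge0$ consider the equation
\begin{equation}\label{eq: Bj}
[z^0]\;z^{2kj}\,\Gamma_+(z)\tau\otimes\Gamma_+(-z)\tau
=[z^0]\;z^{2dj}\,\Gamma_-(z)\tau\otimes\Gamma_-(-z)\tau. \tag{B$_j$}
\end{equation}
Equation (B$_0$) is the 2--component BKP hierarchy \cite{DJKM,T}. The equations (B$_j$) for all $j\ge0$ form its $(2k,2d)$--reduction, cf.~\cite{W}.

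Write the two arguments as $t\pm s$, divide by $\tau(t)^2$ and put $\tau(t)=\exp(\hbar^{-2}F(\hbar t))$. Then $\Gamma_\pm(z)\tau\otimes\Gamma_\pm(-z)\tau$ turns into
\begin{equation}\label{eq: B for F}
\exp\Big(2\xi_\pm(s,z)+\frac2{\hbar^2}\big(\cosh\hbar(\p_s-D_\pm(z))-1\big)F\Big),\qquad \p_s=\sum_\alpha s_\alpha\p_\alpha .
\end{equation}
So the coefficients of \eqref{eq: Bj} in $s$ are polynomial relations between $\hbar$ and the derivatives of $F$ of order at least two. They make sense for every $F\in\CC[[t,\hbar]]$.

Put $w_\gamma=\p_1\p_\gamma F$ and $w_\gamma^{(r)}=\p_1^rw_\gamma$. We call $F$ \emph{regular} if $w_0$ has a nonzero constant term. Let $\cR$ be the ring of polynomials over $\QQ$ in the symbols $w_\gamma^{(r)}$ and $w_0^{-1}$. Let $\cR_{k,l}$ be the subring in which only $1-d\le\gamma\le k$ occur.

\begin{theorem}\label{theorem: tau}~
\begin{enumerate}
\item[(a)] The series $F_{k,l}$ is a regular solution of the $(2k,2d)$--reduction of the 2--component BKP hierarchy.
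\item[(b)] There are unique $\Omega^{k,l}_{\alpha\beta}=\sum_g\hbar^{2g}\Omega^{k,l,[g]}_{\alpha\beta}\in\cR_{k,l}[[\hbar^2]]$ such that $F_{k,l}$ satisfies
\begin{equation}\label{eq: DZ}
\p_\alpha\p_\beta F=\Omega^{k,l}_{\alpha\beta},\qquad\alpha,\beta\in\ZZ. \tag{DZ}
\end{equation}
A regular series satisfies \eqref{eq: DZ} if and only if it solves the $(2k,2d)$--reduction.
\end{enumerate}
\end{theorem}
\noindent We prove this in Sections~\ref{section: proof 1a} and~\ref{section: proof 1b}.

The system \eqref{eq: DZ} is the Dubrovin--Zhang hierarchy of $B_{k,l}$, written for its tau--function \cite{DZ,BPS}. For $1-d\le\alpha,\beta\le k$ its genus zero term is $\p^2\F_{k,l}/\p v^\alpha\p v^\beta$ taken at $v_\gamma=w_\gamma$.

\subsection{Stabilization and commuting PDEs}

\begin{theorem}\label{theorem: stabilization}
Fix $\alpha,\beta\in\ZZ$ and $g\ge0$. The element $\Omega^{k,l,[g]}_{\alpha\beta}\in\cR$ is the same for all $k<l$ such that
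\begin{equation}\label{eq: conditions}
\begin{aligned}
&k\ge\alpha+\beta-1 &&\text{if }\ \alpha,\beta\ge1,\\
&k\ge\alpha\ \text{ and }\ l-k\ge1-\beta+g\qquad &&\text{if }\ \alpha\ge1,\ \beta\le0,\\
&l-k\ge2-\alpha-\beta+g &&\text{if }\ \alpha,\beta\le0.
\end{aligned}
\end{equation}
\end{theorem}
\noindent We prove this in Section~\ref{section: proof 2}.

For $g=0$ and fixed $l-k$ this gives \cite[Theorem~1.1]{B24}. Denote the stable value by $\Omega^{[g]}_{\alpha\beta}$ and consider the system
\begin{equation}\label{eq: PDEs}
\p_\alpha\p_\beta F=\Omega_{\alpha\beta}:=\sum_{g\ge0}\hbar^{2g}\,\Omega^{[g]}_{\alpha\beta},\qquad\alpha,\beta\in\ZZ. \tag{$\hbar$-PDEs}
\end{equation}
At $\hbar=0$ it is the union over all $d$ of the systems of \cite{B24}, up to the rescaling of $v^{1-d}$ mentioned above.

\begin{theorem}\label{theorem: PDEs}~
\begin{enumerate}
\item[(a)] The equations \eqref{eq: PDEs} are compatible.
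\item[(b)] A regular series satisfies \eqref{eq: PDEs} if and only if it solves the 2--component BKP hierarchy.
\item[(c)] For regular series, the limit $\hbar=0$ of \eqref{eq: PDEs} is equivalent to the dispersionless 2--component BKP hierarchy in Fay form.
\end{enumerate}
\end{theorem}
\noindent We prove this in Section~\ref{section: proof 3}.

Part (c) is the first conjecture of \cite{B24}. It is close to the results of \cite{WX,Ma}, and the main new content of this paper is in positive genus.

\subsection{Examples}
With primes for $\p_1$, the first equations are
\begin{equation}\label{eq: examples}
\begin{aligned}
\Omega_{2,2}&=w_3-2w_1w_2+\tfrac43w_1^3+\hbar^2\big(\tfrac23w_1w_1''-\tfrac13w_2''\big)+\tfrac{\hbar^4}{45}w_1^{(4)},\\
\Omega_{2,0}&=2w_0w_1+\tfrac{\hbar^2}{3}w_0'',\\
\Omega_{0,0}&=\frac{w_{-1}}{2w_0}-\hbar^2\Big(\frac{w_{-2}''}{24w_0^3}+\dots\Big)+O(\hbar^4).
\end{aligned}
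\end{equation}
The symbol $w_{-2}$ does not belong to $\cR_{k,k+2}$. So the dependence on $g$ in the last line of \eqref{eq: conditions} cannot be dropped.

\subsection{Comments on the $\hbar$--deformation}
The KP hierarchy is obtained from its dispersionless limit by a substitution $\p_\alpha\mapsto\p_\alpha^\hbar$, see \cite{NZ}. The second conjecture of \cite{B24} asks for the same for 2--component BKP, and \cite[Section~4.5.1]{B26} raises the analogous question for BKP. By Theorem~\ref{theorem: PDEs} the higher genera of $B_{k,l}$ do deform the dispersionless system into the full hierarchy. However, no substitution can do so, even for the flows with $\alpha,\beta\ge1$. By a solution of BKP we mean a solution of (B$_0$) that is independent of the $t_\gamma$ with $\gamma\le0$.

\begin{proposition}\label{prop: no substitution}
There are no formal series $\p^\hbar_\alpha=\p_\alpha+O(\hbar)$, $\alpha\ge1$, of differential operators with constant coefficients such that every solution of BKP satisfies
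\[
\p_\alpha^\hbar\p_\beta^\hbar F=\Omega^{[0]}_{\alpha\beta}\big|_{w_\gamma=\p_1^\hbar\p_\gamma^\hbar F}\qquad\text{for all }\alpha,\beta\ge1.
\]
\end{proposition}
\noindent We prove this in Section~\ref{section: proof 4}.

\subsection{Connection to other work}
Our proof of Theorem~\ref{theorem: tau}(a) follows the method of Givental and Milanov \cite{G03,GM}, also used in \cite{CLS}: vertex operators are built from periods and conjugated by $R$ and $S$. The manifold $B_{k,l}$ is the fixed locus of an involution on a Hurwitz space. Higher genus potentials do not in general restrict to such loci, so the theorem is not a special case of \cite{CLS}.

The kernel $\log\frac{p+\tilde p}{p-\tilde p}$ used below corresponds to that of the equivariant topological recursion of \cite{GKL}. The KP integrability of ordinary topological recursion on a rational curve is proved in \cite{ABDKS}. Our results do not cover $k=l$, where the superpotential has no pole at $p=0$.

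\section{$B_{k,l}$ Dubrovin--Frobenius manifold}

The first two subsections recall known constructions. The others describe the periods of $B_{k,l}$.

\subsection{Construction}
By \cite[Section~5]{Z07}, see also \cite{WX,B24}, $B_{k,l}$ is the space of superpotentials
\[
\lambda(p)=p^{2k}+\sum_{a=1}^ly^ap^{2(k-a)},\qquad y^l\ne0,
\]
together with a choice of $(y^l)^{1/2d}$. Let $\pm p_1,\dots,\pm p_l$ be the critical points. We take $o$ such that they are simple and the values $u_i=\lambda(p_i)$ are distinct. The $u_i$ are local coordinates, the $\p/\p u_i$ are the idempotents of the product $\circ$, and
\[
\eta(X,Y)=\sum_{i=1}^l\res_{p=p_i}\frac{X(\lambda)Y(\lambda)}{\lambda'(p)}\,dp .
\]
Put $c_i=\sqrt{\lambda''(p_i)}$. The fields $e_i=c_i\,\p/\p u_i$ are orthonormal. The Euler field is given by the grading $\deg\lambda=1$, $\deg p=1/2k$.

Let $z=\lambda^{1/2k}$ near $p=\infty$, and $z=\lambda^{1/2d}$ near $p=0$. The inverse series
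\begin{equation}\label{eq: p(z)}
p=z-2\sum_{\alpha\ge1}v_\alpha z^{1-2\alpha},\qquad
p=-2\sum_{\beta\ge1}v_{1-\beta}z^{1-2\beta}
\end{equation}
define functions $v_\gamma$, and $y^l=(2v_0)^{2d}$. Moving the contour to $0$ and $\infty$ gives
\[
\eta=4k\sum_{\alpha=1}^k dv_\alpha\,dv_{k+1-\alpha}+4d\sum_{\beta=1}^d dv_{1-\beta}\,dv_{\beta-d}.
\]
So $v_{1-d},\dots,v_k$ are the flat coordinates with lower indices, in agreement with \eqref{eq: eta}. Their degrees lie in the open interval $(\frac1{2k},\frac1{2k}+1)$.

\subsection{Total descendant potential}\label{section: Givental}
We follow \cite{G01,G03}; see \cite{Te,PPZ} for the language of cohomological field theories. Let $H$ be the space of flat vector fields. There are unique homogeneous series
\[
S=1+S_1\psi^{-1}+\dots,\qquad R=1+R_1\psi+\dots,\qquad\deg\psi=1,
\]
with values in $\operatorname{End}H$, such that the columns of $S$ and the vectors $e^{u_i/\psi}Re_i$ solve $\psi X(Y)=X\circ Y$ for all $X\in H$. For $S$ uniqueness holds because all entries of $S_j$, $j\ge1$, have positive degree. Both series preserve the pairing
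\[
\langle a,b\rangle=\res_{\psi=0}\eta(a(\psi),b(-\psi))\,d\psi .
\]
Subscripts $\ge$ and $<$ denote the parts of a series with nonnegative and negative powers of $\psi$. Evaluate $R$ and $S$ at $o$, and put
\[
\sum V_{mn}\psi^m\chi^n=\frac{1-R^{-1}(\psi)R(-\chi)}{\psi+\chi},\qquad
\sum W_{mn}\psi^{-m}\chi^{-n}=\frac{S^*(\psi)S(\chi)-1}{\psi^{-1}+\chi^{-1}} .
\]

Let $q=\sum_{n\ge0}q_n\psi^n$ with $q_n\in H$. Let $F^{\rm WK}_g$ be the Witten--Kontsevich potentials and let $T=\psi(1-R^{-1})\mathbf 1$. Define
\begin{gather*}
Z(q)=\prod_{i=1}^l\exp\sum_{g\ge0}(\hbar c_i)^{2g-2}F^{\rm WK}_g\big(c_i\,\eta(\hbar q+T,e_i)\big),\\
(\widehat R\Phi)(q)=\Big(e^{\frac12\sum\eta(\p_{q_m},V_{mn}\p_{q_n})}\Phi\Big)(R^{-1}q),\qquad \A=\widehat RZ .
\end{gather*}
Then $\A$ is the total ancestor potential at $o$, with its argument multiplied by $\hbar$. Since $T=O(\psi^2)$, the dimension constraint on the moduli spaces of curves gives $Z\in\CC[q][[\hbar]]$. The operator $\widehat R$ preserves the polynomial ring $\CC[q]$, so $\A\in\CC[q][[\hbar]]$ as well.

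Finally, let $\bv=\sum v^{\alpha,m}\psi^m\,\p/\p v^\alpha$ and $W(a,b)=\sum\eta(a_m,W_{mn}b_n)$. Then $F_{k,l}$ is defined by
\[
\tau(\bv)=\exp\big(\hbar^{-2}F_{k,l}(\hbar\bv)\big)=e^{\frac12W(\bv,\bv)}\A([S\bv]_\ge).
\]
This omits some constant and linear terms of Givental's potential, which enter none of our equations. On the locus where $v^{\alpha,m}=0$ for all $m\ge1$, the series $F^{[0]}_{k,l}$ has the same Hessian as $\F_{k,l}$. In particular $w_0$ has constant term $v_0(o)\neq0$, so $F_{k,l}$ is regular.

\begin{lemma}\label{lemma: independence}
No nonzero element of $\cR_{k,l}$ vanishes on $F^{[0]}_{k,l}$. Hence no nonzero element of $\cR_{k,l}[[\hbar]]$ vanishes on $F_{k,l}$.
\end{lemma}
\begin{proof}
Put $q=[S\bv]_\ge$. For $1-d\le\gamma\le k$ the derivative $\p_\gamma$ acts as $\p/\p q_0^\gamma$. So the linear part of $\p_1^{r+1}\p_\gamma F^{[0]}_{k,l}$ is the genus zero ancestor correlator with insertions $\mathbf 1$ ($r+1$ times), $\p/\p v^\gamma$ and $q$. By the unit axiom it equals $\eta(\p/\p v^\gamma,q_r)$. These linear forms are independent, so the series are algebraically independent. For the second claim take the lowest order in $\hbar$.
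\end{proof}

To a series $\phi=\sum_{n\in\ZZ}\phi^{(n)}(-\psi)^n$ attach the vertex operator
\[
(\Gamma^\phi\Phi)(q)=e^{\langle q,\phi\rangle}\Phi(q-\phi_\ge),\qquad
\langle q,\phi\rangle=\sum_{n\ge0}\eta(q_n,\phi^{(-n-1)}).
\]
The definitions of $V$ and $W$ give
\[
\sum_{m,n}\psi^mV_{mn}\phi^{(-n-1)}=-R^{-1}[R\phi_<]_\ge,\qquad
\langle[S\bv]_\ge,S\phi\rangle=\langle\bv,\phi\rangle-W(\bv,\phi_\ge).
\]
Direct substitution then yields the conjugation formulas of \cite{G03}:
\begin{align}
\widehat R\,\Gamma^\phi&=e^{\frac12\sum\eta(\phi^{(-m-1)},V_{mn}\phi^{(-n-1)})}\;\Gamma^{R\phi}\,\widehat R,\label{eq: R conj}\\
(\Gamma^\phi\tau)(\bv)&=e^{\frac12W(\phi_\ge,\phi_\ge)+\frac12W(\bv,\bv)}\;(\Gamma^{S\phi}\A)([S\bv]_\ge).\label{eq: S conj}
\end{align}
In our applications the sums in \eqref{eq: R conj} converge $\zeta$--adically, where $\zeta$ is a local coordinate at a critical point. Those in \eqref{eq: S conj} converge $z^{-1}$--adically.

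\subsection{Periods}
Let $\p_\lambda=\lambda'(p)^{-1}\p_p$. Define $I^{(0)}(p)\in H$ by
\[
\eta(I^{(0)},X)=X(\lambda)/\lambda'(p)=-X(p)|_{\lambda=\rm const}.
\]
For $n\ge0$ put $I^{(n)}=\p_\lambda^nI^{(0)}$. These are odd rational functions of $p$ with poles only at $\pm p_i$. For $n<0$ let $I^{(n)}$ be the odd Laurent polynomial with $\p_\lambda I^{(n)}=I^{(n+1)}$. It exists and is unique, because $\lambda'I^{(n+1)}$ is an even Laurent polynomial. Put
\[
\Pi(p)=\sum_{n\in\ZZ}I^{(n)}(p)(-\psi)^n .
\]
A tilde will mark the same quantity at a second point $\tilde p$, and $L:=\p_\lambda+\p_{\tilde\lambda}$.

\begin{lemma}\label{lemma: periods}~
\begin{enumerate}
\item[(a)] For $X\in H$ we have $X(I^{(0)})=-X\circ I^{(1)}$, the derivative being taken at fixed $\lambda$.
\item[(b)] $\displaystyle\eta(I^{(0)},\tilde I^{(0)})=L\log\frac{p+\tilde p}{p-\tilde p}$.
\end{enumerate}
\end{lemma}
\begin{proof}
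(a) This is the usual argument for superpotentials, cf.~\cite[Lecture~5]{D}. Pairing with $Y\in H$, we must show that the rational function $XY(p)+(X\circ Y)(\p_\lambda p)$ vanishes. By \eqref{eq: p(z)} and the flatness of $v_{1-d},\dots,v_k$, it has zeros of order at least $2k+1$ at $\infty$ and $2d+1$ at $0$. Near a critical point, $p$ is a power series $p_i+\zeta/c_i+\dots$ in $\zeta=\sqrt{2(\lambda-u_i)}$. There the two summands are $\mp c_i^{-1}X(u_i)Y(u_i)\zeta^{-3}+O(\zeta^{-1})$. So the function has at most $2l$ poles and at least $2l+2$ zeros, and it vanishes.

(b) Comparing poles gives $\dfrac{\p\lambda/\p u_i}{\lambda'}=\dfrac{2p}{c_i^2(p^2-p_i^2)}$. So the claim reads
\[
\sum_{i=1}^l\frac{4p\tilde p}{c_i^2(p^2-p_i^2)(\tilde p^2-p_i^2)}
=\frac2{p^2-\tilde p^2}\Big(\frac p{\lambda'(\tilde p)}-\frac{\tilde p}{\lambda'(p)}\Big).
\]
As functions of $p$, both sides vanish at $\infty$ and have only simple poles, at $\pm p_i$, with equal residues.
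\end{proof}

\subsection{Periods at the poles}
Put
\[
J_+^{(0)}=2\sum_{\alpha=1}^kz^{1-2\alpha}\frac\p{\p v^\alpha},\qquad
J_-^{(0)}=2\sum_{\beta=1}^dz^{1-2\beta}\frac\p{\p v^{1-\beta}},
\]
with $\lambda=z^{2k}$ and $\lambda=z^{2d}$ respectively. The operator $\p_\lambda$ is bijective on odd Laurent series in $z^{-1}$. So we can define $J^{(n)}_\pm=\p_\lambda^nJ_\pm^{(0)}$ for all $n\in\ZZ$, and $\Pi^\pm=\sum_nJ^{(n)}_\pm(-\psi)^n$. The sign $+$ refers to $p=\infty$ and the sign $-$ to $p=0$.

\begin{lemma}\label{lemma: poles}~
\begin{enumerate}
\item[(a)] The expansions of $\Pi$ at $\infty$ and $0$ are $S\Pi^\pm$.
\item[(b)] In the variables \eqref{eq: times} we have $\Gamma^{\Pi^\pm}=\Gamma_\pm(z)$.
\item[(c)] $\displaystyle e^{W(\Pi^\pm_\ge,\Pi^\pm_\ge)}\,\frac{dz}z=\pm\frac{dp}p$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The coefficients of $J_+^{(0)}$ and $J_-^{(0)}$ together form a basis of $H$. So there are unique $S'_j\in\operatorname{End}H$ such that the two expansions of $I^{(0)}$ are $\sum_{j\ge0}(-1)^jS'_jJ_\pm^{(j)}$. They are homogeneous, and $S_0'=1$ by \eqref{eq: p(z)}. Lemma~\ref{lemma: periods}(a) reads $X(S'_{j+1})=X\circ S'_j$. Hence $S'=S$. Now apply the powers of $\p_\lambda$.

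(b) Put $\nu=\frac{2\alpha-1}{2k}$. We have $(-\p_\lambda)^m\lambda^{-\nu}=(\nu)_m\lambda^{-\nu-m}$, so $t_{\alpha+km}$ is shifted by $-2z^{1-2(\alpha+km)}$. We also have $\p_\lambda^{-m-1}\lambda^{\nu-1}=\lambda^{\nu+m}/(\nu)_{m+1}$. With \eqref{eq: eta} this gives $\langle\bv,\Pi^+\rangle=\xi_+(t,z)$. For the other sign replace $k$ by $d$.

(c) Let $U=W(\Pi^\pm_\ge,\tilde\Pi^\pm_\ge)$. The relation $W_{m-1,n}+W_{m,n-1}=S_m^*S_n-\delta_{m0}\delta_{n0}$ and part (a) give
\[
LU=\eta(J_\pm^{(0)},\tilde J_\pm^{(0)})-\eta(I^{(0)},\tilde I^{(0)}).
\]
Summing a geometric progression shows that the first term is $L\log\frac{z+\tilde z}{z-\tilde z}$. By Lemma~\ref{lemma: periods}(b), $U$ has the same image under $L$ as
\[
\log\Big(\pm\frac{z+\tilde z}{z-\tilde z}\cdot\frac{p-\tilde p}{p+\tilde p}\Big).
\]
Both are power series in $z^{-1},\tilde z^{-1}$, odd in each variable. The operator $L$ is injective on such series: in a homogeneous component, consider the highest power of $z^{-1}$. So the two series are equal. Put $\tilde z=z$.
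\end{proof}

\subsection{Periods at the critical points}
Fix a critical point $p_i$; the same arguments apply to $-p_i$. Let $\zeta=\sqrt{2(\lambda-u_i)}$ be the local coordinate with $p=p_i+\zeta/c_i+\dots$. Split $\Pi=\Pi^\ev+\Pi^\od$ into its even and odd parts in $\zeta$. The operator $\p_\lambda=\zeta^{-1}\p_\zeta$ preserves parity and is bijective on odd Laurent series. Put
\[
K=e_i\sum_{n\in\ZZ}(\p_\lambda^n\zeta^{-1})(-\psi)^n .
\]
For $n\ge0$ we have
\begin{equation}\label{eq: Airy}
(-\p_\lambda)^n\zeta^{-1}=(2n-1)!!\,\zeta^{-2n-1},\qquad
\p_\lambda^{-n-1}\zeta^{-1}=\frac{\zeta^{2n+1}}{(2n+1)!!}.
\end{equation}

\begin{lemma}\label{lemma: critical}~
\begin{enumerate}
\item[(a)] We have $\Pi^\od=RK$, and the coefficients of $\Pi^\ev$ are power series in $\zeta^2$.
\item[(b)] $\displaystyle e^{2\langle\Pi_\ge^\ev,\Pi^\od\rangle}\,\frac1p\frac{dp}{d\zeta}$ is a power series in $\zeta^2$.
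\end{enumerate}
\end{lemma}
\begin{proof}
(a) The pole of $I^{(0)}$ is simple, and $I^{(n)}$ is regular at $p_i$ for $n<0$. This gives the second claim. Write the odd part of $I^{(0)}$ as $\sum_{j\ge0}(-1)^jA_j\,\p_\lambda^{-j}\zeta^{-1}$. Then $A_0=e_i$ and the $A_j$ are homogeneous. Lemma~\ref{lemma: periods}(a) reads $X(A_j)=X\circ A_{j+1}-X(u_i)A_{j+1}$. Hence $\sum A_j\psi^j=Re_i$. Now apply the powers of $\p_\lambda$.

(b) By (a) and \eqref{eq: Airy}, the odd part of $I^{(-n-1)}$ is $O(\zeta^{2n+1})$. So
\[
C(\zeta,\tilde\zeta):=\langle\Pi^\ev_\ge,\tilde\Pi^\od\rangle=\sum_{n\ge0}(-1)^n\eta\big(I^{(n),\ev},\tilde I^{(-n-1),\od}\big)
\]
is a power series. The sum for $LC$ telescopes to the part of $\eta(I^{(0)},\tilde I^{(0)})$ that is even in $\zeta$ and odd in $\tilde\zeta$.

Write $\frac{p-\tilde p}{p+\tilde p}=(\zeta-\tilde\zeta)e^{h(\zeta,\tilde\zeta)}$, where $h$ is a symmetric power series. Lemma~\ref{lemma: periods}(b) gives $\eta(I^{(0)},\tilde I^{(0)})=(\zeta\tilde\zeta)^{-1}-Lh$. The operator $L$ is injective on series even in $\zeta$ and odd in $\tilde\zeta$: consider the lowest power of $\tilde\zeta$. So $-C$ is the part of $h$ with these parities. Since $h$ is symmetric, $-2C(\zeta,\zeta)$ is the odd part of $h(\zeta,\zeta)$. It remains to note that $\frac1p\frac{dp}{d\zeta}=2e^{h(\zeta,\zeta)}$.
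\end{proof}

\section{Proofs of the theorems}

\subsection{Proof of Theorem~\ref{theorem: tau}(a)}\label{section: proof 1a}
For $j\ge0$ consider
\[
\omega_j=\lambda(p)^j\;\Gamma^{\Pi(p)}\A\otimes\Gamma^{-\Pi(p)}\A\;\frac{dp}p .
\]
This is a formal series in $\hbar$ and two copies $q,q'$ of the variables. Since $\A\in\CC[q][[\hbar]]$, each of its coefficients is a rational one--form in $p$, with poles only at $0$, $\infty$ and $\pm p_i$.

\subsubsection{Residues at the critical points}
By the definition of the vertex operators,
\[
\Gamma^{\pm\Pi}=e^{\langle\Pi^\ev_\ge,\Pi^\od\rangle}\,\Gamma^{\pm\Pi^\ev}\Gamma^{\pm\Pi^\od}.
\]
By Lemma~\ref{lemma: critical}(a) and \eqref{eq: R conj}, $\Gamma^{\pm\Pi^\od}\A$ equals $\widehat R\,\Gamma^{\pm K}Z$ times a scalar. This scalar is the exponential of a quadratic form in $K_<$, so it is a power series in $\zeta^2$. The operators $\Gamma^{\pm\Pi^\ev}$ and the function $\lambda^j$ are also power series in $\zeta^2$. With Lemma~\ref{lemma: critical}(b) we obtain
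\[
\omega_j=\sum_{n\ge0}\mathcal E_n\big(\zeta^{2n}\,\Gamma^KZ\otimes\Gamma^{-K}Z\big)\,d\zeta ,
\]
where the linear maps $\mathcal E_n\colon\CC[q,q']\to\CC[[q,q']]$ do not depend on $\zeta$. At each order in $\hbar$ the series $\Gamma^KZ\otimes\Gamma^{-K}Z$ lies in $\CC[q,q']((\zeta))$. So only finitely many $n$ contribute to the residue at that order.

Put $x_{2m+1}=\eta(q_m,e_i)/(2m+1)!!$. By \eqref{eq: Airy},
\[
\Gamma^K=\exp\Big(\sum_{m\text{ odd}}x_m\zeta^m\Big)\exp\Big(-\sum_{m\text{ odd}}\frac{\zeta^{-m}}m\frac\p{\p x_m}\Big).
\]
In these variables the $i$--th factor of $Z$ is a translate of the Witten--Kontsevich tau--function. By Kontsevich's theorem \cite{K} it satisfies the bilinear equations of KdV,
\[
\res_{\zeta=0}\;\zeta^{2n}\,\Gamma^KZ\otimes\Gamma^{-K}Z\,d\zeta=0,\qquad n\ge0 .
\]
Hence $\omega_j$ has zero residue at each of the points $\pm p_i$.

\subsubsection{Residues at the poles}
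The residue theorem now gives $-\res_\infty\omega_j=\res_0\omega_j$. Substitute $q=[S\bv]_\ge$ and $q'=[S\bv']_\ge$. This is allowed because each $v^{\alpha,m}$ occurs in only finitely many $q_n$. By \eqref{eq: S conj} and Lemma~\ref{lemma: poles}, the expansions at $\infty$ and $0$ satisfy
\[
\lambda^j\;\Gamma_\pm(z)\tau\otimes\Gamma_\pm(-z)\tau\;\frac{dz}z=\pm\,e^{\frac12W(\bv,\bv)+\frac12W(\bv',\bv')}\,\omega_j .
\]
Since $[z^0]G=-\res_{z=\infty}G\,dz/z$, the two sides of \eqref{eq: Bj} are $-\res_\infty\omega_j$ and $\res_0\omega_j$ times the same factor. So they are equal. \qed

\subsection{Fay form}\label{section: Fay}
Let $a$ stand for a sign together with a variable $z_1$, and let $D_a=D_\pm(z_1)$. Put $\iota_a=z_1$ for the sign $+$ and $\iota_a=0$ for the sign $-$. Let $b$ be the same kind of datum with a variable $z_2$, and let $x_i=z_i^{-1}$. As in \cite{B24}, we refer to the signs $(+,+)$, $(+,-)$, $(-,-)$ as the sectors PP, PN, NN. In these sectors put respectively
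\[
\epsilon=\frac{z_1-z_2}{z_1+z_2},\qquad\epsilon=1,\qquad\epsilon=\frac{x_1-x_2}{x_1+x_2}.
\]
Let $\Delta_a=(e^{\hbar D_a}-1)/\hbar$ and $\Delta_{ab}=(e^{\hbar(D_a+D_b)}-1)/\hbar$. Identities of the following kind are due to K.~Takasaki \cite{T}.

\begin{lemma}\label{lemma: Fay}
Every solution of {\rm(B$_0$)} satisfies, in all three sectors,
\begin{equation}\label{eq: Fay}
\epsilon\,\big(\iota_a+\iota_b-\p_1\Delta_{ab}F\big)\,e^{\Delta_a\Delta_bF}=\iota_a-\iota_b-\p_1(\Delta_a-\Delta_b)F .
\end{equation}
\end{lemma}
\begin{proof}
We may drop the constant and linear terms of $F$, so that $\tau$ is a power series. Write $\tau_a=e^{D_a}\tau$ and $\tau_{ab}=e^{D_a+D_b}\tau$. Differentiate (B$_0$) by the variable $t_1$ of the first factor. Then set the first argument equal to the second one shifted by $D_a+D_b$.

Each of the two shifts contributes a factor $E_i=\frac{z_i+z}{z_i-z}$ to the side of its own sign. We have $E_1E_2=1+\frac{z_1+z_2}{z_2-z_1}(E_1-E_2)$, and
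\[
[z^0]\,E_iG=2G(z_i)-2z_iG_{-1}-G_0\qquad\text{for }\ G=G_{-1}z+G_0+O(z^{-1}).
\]
On the left side $G_{-1}=\tau\tau_{ab}$ and $G_0=2\tau'\tau_{ab}-\tau\tau_{ab}'$. On the right side $G_{-1}=0$ and $G_0=\tau\tau'_{ab}$. On the side of the sign of $a$ we have $G(z_1)=(\iota_a\tau_b+\tau_b')\tau_a$, and likewise for $b$. In each sector the result is
\[
\epsilon\big((\iota_a+\iota_b)\tau\tau_{ab}+\tau'\tau_{ab}-\tau\tau_{ab}'\big)=(\iota_a-\iota_b)\tau_a\tau_b+\tau_a\tau_b'-\tau_a'\tau_b .
\]
Divide by $\tau_a\tau_b$ and pass to $F$.
\end{proof}

Put $f=F|_{\hbar=0}$ and $P_a=\iota_a-\p_1D_af$. At $\hbar=0$ the identity \eqref{eq: Fay} becomes
\begin{equation}\label{eq: dFay}
\epsilon\,e^{D_aD_bf}=\frac{P_a-P_b}{P_a+P_b}.
\end{equation}
The \emph{Fay form} of the dispersionless 2--component BKP hierarchy consists of the PP and PN cases of \eqref{eq: dFay} together with their reflections \cite{T,BDbN}.

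We now solve \eqref{eq: Fay} for the second derivatives. Let $\cP\supset\cR$ be the ring of polynomials in $w_0^{-1}$ and in symbols $f_I$ for all partial derivatives of order $|I|\ge2$. Divide the right side of \eqref{eq: Fay} and the bracket on its left side respectively by
\[
z_1\mp z_2\ \text{ in PP},\qquad z_1\ \text{ in PN},\qquad-2w_0(x_1\mp x_2)\ \text{ in NN}.
\]
In the sectors PP and NN, the operator $\Delta_a-\Delta_b$ is divisible by $x_1-x_2$ and $\Delta_{ab}$ is divisible by $x_1+x_2$. So we always obtain two power series $N,Q$ in $x_1,x_2$ with constant term $1$, and \eqref{eq: Fay} reads $\Delta_a\Delta_bF=\log N-\log Q$. The coefficients of the monomials odd in both variables give equations
\begin{equation}\label{eq: recursion}
\p_\alpha\p_\beta F=\Omega^{[0]}_{\alpha\beta}+\hbar\,G_{\alpha\beta},\qquad G_{\alpha\beta}\in\cP[\hbar],
\end{equation}
where $\Omega^{[0]}_{\alpha\beta}$ is a polynomial in $w_0^{-1}$ and the $w_\gamma$.

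Suppose that we have a symmetric family $\Omega_{\alpha\beta}\in\cR[[\hbar]]$ with $\Omega_{1\beta}=w_\beta$. Define derivations $\delta_\gamma$ of $\cR[[\hbar]]$ and a homomorphism $\pi\colon\cP[[\hbar]]\to\cR[[\hbar]]$ by
\[
\delta_\gamma w_\beta^{(r)}=\p_1^{r+1}\Omega_{\gamma\beta},\qquad
\pi(f_{\alpha\beta\gamma_1\dots\gamma_n})=\delta_{\gamma_n}\cdots\delta_{\gamma_1}\Omega_{\alpha\beta}.
\]
Here the indices are listed in a fixed order in which the $1$'s come last. Then $\delta_1=\p_1$, and $\pi$ is the identity on $\cR$. Modulo $\hbar^n$, the map $\pi$ depends only on $\Omega$ modulo $\hbar^n$. So there is exactly one family such that
\[
\Omega_{\alpha\beta}=\Omega^{[0]}_{\alpha\beta}+\hbar\,\pi(G_{\alpha\beta})\qquad\text{for }\alpha\ge\beta,\quad\alpha,\beta\ne1 .
\]
From now on $\Omega_{\alpha\beta}$ denotes this family, and \eqref{eq: PDEs} denotes the system $\p_\alpha\p_\beta F=\Omega_{\alpha\beta}$. Section~\ref{section: proof 2} shows that this agrees with the notation of the introduction.

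\begin{lemma}\label{lemma: universal}~
\begin{enumerate}
\item[(a)] A regular solution of \eqref{eq: Fay} satisfies \eqref{eq: PDEs}.
\item[(b)] If $A\in\cP[[\hbar]]$ vanishes on all $F_{k,l}$, then $\pi(A)=0$, and $A$ vanishes on every regular solution of \eqref{eq: PDEs}.
\item[(c)] Both statements also hold modulo $\hbar$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $F$ satisfies \eqref{eq: PDEs} modulo $\hbar^n$, then $A(F)\equiv\pi(A)(F)$ modulo $\hbar^n$ for every $A$. Taking $A=G_{\alpha\beta}$ in \eqref{eq: recursion} proves (a) by induction on $n$.

By Theorem~\ref{theorem: tau}(a) and Lemma~\ref{lemma: Fay}, every $F_{k,l}$ therefore solves \eqref{eq: PDEs}. So in (b) the series $\pi(A)$ vanishes on all $F_{k,l}$. If $\pi(A)\neq0$, its lowest nonzero coefficient in $\hbar$ lies in $\cR_{k,l}$ for large $k$ and $d$. This contradicts Lemma~\ref{lemma: independence}. The same arguments prove (c).
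\end{proof}

The series $F_{k,l}$ are even in $\hbar$. Applying (b) to $\Omega_{\alpha\beta}(\hbar)-\Omega_{\alpha\beta}(-\hbar)$, we get $\Omega_{\alpha\beta}=\sum_g\hbar^{2g}\Omega^{[g]}_{\alpha\beta}$.

\subsection{Proof of Theorem~\ref{theorem: tau}(b)}\label{section: proof 1b}
Let $F$ be a regular solution of the reduction. It satisfies \eqref{eq: PDEs}. We use (B$_1$) to eliminate the $w_\gamma$ with $\gamma>k$ or $\gamma\le-d$.

Write $P_\pm(z)$ for $P_a$. Put $b=a$ in \eqref{eq: dFay}, and also take the terms of its PN and NN cases that are linear in $x_2$. If only $s_0$ and $s_1$ are nonzero, we find
\[
e^{D_\pm(z)^2f}=\pm\frac z{P_\pm}\frac{dP_\pm}{dz},\qquad
\xi_\pm(s,z)-\p_sD_\pm(z)f=s_1P_\pm-\frac{2s_0w_0}{P_\pm}.
\]
Invert the series $p=P_\pm(z)$, and put $\lambda_+=z^{2k}\in\cR((p^{-2}))$ and $\lambda_-=z^{2d}\in\cR((p^2))$. Divide (B$_1$), in the form \eqref{eq: B for F}, by $e^{\p_s^2F}$ and apply $\pi$. At $\hbar=0$ we obtain
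\[
[p^0]\;(\lambda_+-\lambda_-)\,e^{2s_1p-4s_0w_0/p}=0 .
\]
The coefficients of the powers of $s_1$ and of $s_0$ show that $F$ satisfies equations
\begin{equation}\label{eq: constraints}
[p^n](\lambda_+-\lambda_-)=\hbar\,C_n,\qquad n\in2\ZZ,
\end{equation}
with $C_n\in\cR[[\hbar]]$ independent of $F$.

These equations are triangular. For $\gamma\ge1$, the coefficient $[p^{2k-2\gamma}]\lambda_+$ is $4kw_\gamma$ plus a polynomial in $w_1,\dots,w_{\gamma-1}$. The coefficient $[p^{2\gamma-2d}]\lambda_-$ is a nonzero multiple of $w_0^{2d-2\gamma-1}w_{-\gamma}$ plus a polynomial in $w_0^{\pm1},w_{-1},\dots,w_{1-\gamma}$. In particular $[p^n]\lambda_-\in\cR_{k,l}$ for $n<0$, and $[p^n]\lambda_+\in\cR_{k,l}$ for $n\ge0$.

So the equations \eqref{eq: constraints} with $n<0$ can be solved for $w_{k+1},w_{k+2},\dots$, and those with $n\ge0$ for $w_{-d},w_{-d-1},\dots$. Iterating in $\hbar$, we express all these functions as elements of $\cR_{k,l}[[\hbar]]$ independent of $F$. Define $\Omega^{k,l}_{\alpha\beta}$ by substituting these expressions and their $\p_1$--derivatives into $\Omega_{\alpha\beta}$.

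Then every regular solution of the reduction, including $F_{k,l}$, satisfies \eqref{eq: DZ}. Lemma~\ref{lemma: independence} shows that $\Omega^{k,l}_{\alpha\beta}$ is unique, and hence even in $\hbar$.

Conversely, the equations \eqref{eq: DZ} rewrite each coefficient of \eqref{eq: Bj} as an element of $\cR_{k,l}[[\hbar]]$. This element vanishes on $F_{k,l}$, so it is zero by Lemma~\ref{lemma: independence}. Thus every regular solution of \eqref{eq: DZ} solves the reduction. \qed

\subsection{Proof of Theorem~\ref{theorem: stabilization}}\label{section: proof 2}
The substitution that turns $\Omega_{\alpha\beta}$ into $\Omega^{k,l}_{\alpha\beta}$ fixes $\cR_{k,l}$. Also, the conditions \eqref{eq: conditions} for $g$ imply those for smaller genera. So it suffices to show that $\Omega^{[g]}_{\alpha\beta}\in\cR_{k,l}$ under \eqref{eq: conditions}.

For $\alpha\ge1$ give $\p_\alpha$ the weight $(2\alpha-1,0)$ and $\p_{1-\alpha}$ the weight $(0,2\alpha-1)$. Give $f_I$ the sum of the weights of its indices, and the degree $|I|-2$. Give $\hbar$ weight zero and degree $-1$. The equations \eqref{eq: recursion} are homogeneous for these gradings, and so is the construction of $\Omega$. Hence $\Omega^{[g]}_{\alpha\beta}$ has the weight $(W_1,W_2)$ of $\p_\alpha\p_\beta$, and each of its monomials contains $2g$ derivatives.

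Define the \emph{excess} of a monomial in $\cR$ as its number of derivatives plus its total degree in the $w^{(r)}_\gamma$ with $\gamma\le0$. Here $w_0^{-1}$ counts as $-1$. We claim that all monomials of all $\Omega_{\alpha\beta}$ have nonnegative excess.

We argue by induction on the order in $\hbar$. The derivation $\delta_\gamma$ replaces $w_\beta^{(r)}$, of excess at most $r+1$, by terms of excess at least $r+1$. So it does not lower the excess, and all $\pi(f_I)$ have nonnegative excess. In \eqref{eq: recursion} the symbol $w_0^{-1}$ occurs only in quotients $f_{1I}/w_0$ where all indices in $I$ are nonpositive. Here $\pi(f_{1I})$ is either $w_\gamma$ with $\gamma\le0$, or $\p_1\pi(f_I)$. In both cases its excess is at least $1$. This proves the claim.

The weight of $w_\gamma$ is $(2\gamma,0)$ for $\gamma\ge1$ and $(1,1-2\gamma)$ for $\gamma\le0$. So a monomial of $\Omega^{[g]}_{\alpha\beta}$ of excess $n\ge0$ satisfies
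\[
W_1=n+2\sum_{\gamma>0}\gamma,\qquad W_2=n-2g+2\sum_{\gamma<0}|\gamma|,
\]
where the sums run over its factors $w_\gamma^{(r)}$. Therefore every index that occurs obeys
\begin{equation}\label{eq: bounds}
-W_2/2-g\le\gamma\le W_1/2 .
\end{equation}

\subsubsection{Sector PP}
Here \eqref{eq: recursion} contains only positive indices, so by induction the same holds for $\Omega_{\alpha\beta}$. By \eqref{eq: bounds} we have $1\le\gamma\le\alpha+\beta-1\le k$.

\subsubsection{Sector NN}
Here $(W_1,W_2)=(0,2-2\alpha-2\beta)$. So $0\ge\gamma\ge\alpha+\beta-1-g\ge1-d$.

\subsubsection{Sector PN}
Here $(W_1,W_2)=(2\alpha-1,1-2\beta)$. Since $\gamma$ is an integer, $1-d\le\beta-g\le\gamma\le\alpha-1<k$. \qed

\subsection{Proof of Theorem~\ref{theorem: PDEs}}\label{section: proof 3}
Compatibility means $\delta_\gamma\Omega_{\alpha\beta}=\delta_\alpha\Omega_{\gamma\beta}$. On each $F_{k,l}$ both sides equal $\p_\alpha\p_\beta\p_\gamma F_{k,l}$. So (a) follows from Lemma~\ref{lemma: universal}(b).

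A regular solution of (B$_0$) satisfies \eqref{eq: PDEs} by Lemmas~\ref{lemma: Fay} and~\ref{lemma: universal}(a). Conversely, the coefficients of (B$_0$) lie in $\cP[\hbar]$ and vanish on all $F_{k,l}$. By Lemma~\ref{lemma: universal}(b) they vanish on every regular solution of \eqref{eq: PDEs}. This proves (b).

Equation (B$_0$) is invariant under the reflection. So all $F^{[0]}_{k,l}$ satisfy \eqref{eq: dFay} and its reflections. By Lemma~\ref{lemma: universal}(c), so does every regular solution of \eqref{eq: PDEs} at $\hbar=0$.

For the converse in (c) it suffices to derive the NN case of \eqref{eq: dFay} from the Fay form. Let $\bar P(z)=z-\p_0D_-(z)f$ be the reflection of $P_+$. The term of the reflected PN identity that is linear in $x_2$ gives $\bar P=-2w_0/P_-$. Substituting this into the reflected PP identity gives the NN identity. \qed

\subsection{Proof of Proposition~\ref{prop: no substitution}}\label{section: proof 4}
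By \eqref{eq: dFay}, for $\alpha,\beta\ge1$ the polynomial $\Omega^{[0]}_{\alpha\beta}$ has no constant term and has linear part $w_{\alpha+\beta-1}$. For $w_\gamma=c\rho^{\gamma-1}$ the PP identity reads
\[
4\sum_{\alpha,\beta\ge1}\Omega^{[0]}_{\alpha\beta}\,x_1^{2\alpha-1}x_2^{2\beta-1}
=\log\frac{U+2cx_1x_2(1+\rho x_1x_2)}{U-2cx_1x_2(1-\rho x_1x_2)},\qquad U=(1-\rho x_1^2)(1-\rho x_2^2).
\]
So at such a point the quadratic part of $\Omega^{[0]}_{\alpha\beta}$ equals $-2(\alpha-1)(\beta-1)c^2\rho^{\alpha+\beta-3}$.

Let $\kappa_1+\kappa_2=\hbar\mu$ and $\kappa_1\kappa_2=-\nu$. The one--soliton solution of BKP \cite{DJKM} is
\[
F=\hbar^2\log(1+\varepsilon e^\theta),\qquad
\theta=\frac{\xi_+(t,\kappa_1)+\xi_+(t,\kappa_2)}\hbar=\sum_{\alpha\ge1}\big(\mu\nu^{\alpha-1}+O(\hbar^2)\big)t_\alpha .
\]
Suppose that the operators $\p_\alpha^\hbar$ exist. Let $a_\alpha,b_\alpha\in\CC[\mu,\nu][[\hbar]]$ be their eigenvalues on $e^\theta$ and $e^{2\theta}$. Modulo $\hbar$ these are $\mu\nu^{\alpha-1}$ and $2\mu\nu^{\alpha-1}$. We work in $\CC(\mu,\nu)[[\hbar]]$.

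The terms linear in $\varepsilon$ give $a_\alpha a_\beta=a_1a_{\alpha+\beta-1}$. So $a_\alpha=a_1\rho^{\alpha-1}$ with $\rho=\nu+O(\hbar)$. Put $m_\alpha=b_\alpha/b_1$ and $\sigma=4\hbar^2a_1^4/b_1^2=\hbar^2\mu^2+O(\hbar^3)$. The terms quadratic in $\varepsilon$ give
\[
m_\alpha m_\beta=m_{\alpha+\beta-1}+(\alpha-1)(\beta-1)\,\sigma\rho^{\alpha+\beta-3}.
\]
The cases $(2,2)$ and $(2,3)$ give $m_3=m_2^2-\sigma\rho$ and $m_4=m_2m_3-2\sigma\rho^2$. The cases $(2,4)$ and $(3,3)$ give $m_3^2-m_2m_4=\sigma\rho^3$. Eliminating $m_3,m_4$ and dividing by $\sigma\rho$, we find
\[
(m_2-\rho)^2=\sigma\rho=\hbar^2\mu^2\nu+O(\hbar^3).
\]
This is impossible, because $\nu$ is not a square in $\CC(\mu,\nu)$. \qed

\subsection{Examples}
We derive \eqref{eq: examples}. The formula for $\Omega_{2,2}$ is the first BKP equation \cite{DJKM}, written in our variables. The term of the PN case of \eqref{eq: Fay} that is linear in $x_2$ is
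\[
\big(z_1-(\p_1\Delta_aF)-\hbar\p_1\big)\,\Delta_a\p_0F=2w_0 .
\]
Its coefficient of $x_1^2$ gives $\Omega_{2,0}$. The reflection of the equation $\p_2\p_0F=\Omega_{2,0}$ is
\[
\p_0^2F=\frac{w_{-1}}{2w_0}-\frac{\hbar^2}{6w_0}\,\p_1\p_0^3F .
\]
The NN case of \eqref{eq: dFay} gives $\Omega^{[0]}_{0,-1}=\dfrac{w_{-2}}{2w_0}-\dfrac{w_{-1}^2}{2w_0^2}$. One iteration then yields
\[
\Omega^{[1]}_{0,0}=-\frac1{12w_0}\,\p_1\left(\frac1{w_0}\,\p_1\Big(\frac{w_{-2}}{2w_0}-\frac{w_{-1}^2}{2w_0^2}\Big)-\frac{w_{-1}}{w_0^2}\,\p_1\Big(\frac{w_{-1}}{2w_0}\Big)\right).
\]
By Theorem~\ref{theorem: stabilization}, this is the genus one term of $\p_0^2F_{k,l}$ in \eqref{eq: DZ} for every $k\ge1$ and $l\ge k+3$.

\end{document}
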